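\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{A barrier construction of multiple-layer solutions \\
to the Allen-Cahn equation on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\del}{\partial}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\epsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}

\begin{document}
\maketitle

\begin{abstract}
Mazzeo and Saez showed by a gluing construction that every widely separated
family of hyperplanes in $\HH^n$ lies close to the nodal set of a strictly
stable solution of
\[
-\Delta_{\HH^n}u+F'(u)=0,
\]
where $F$ is a nondegenerate double-well potential. We give a short proof of
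this theorem by the maximum principle. One explicit positive function yields
existence, the location of the nodal set, local uniqueness and stability, in all
dimensions at once. The separation required does not depend on the number of
hyperplanes, and the weighted estimates at infinity hold for a larger range of
exponents than before.
\end{abstract}

\section{Introduction}
Let $F\in\calC^\infty(\RR)$ be a nonnegative function which vanishes exactly at
$\pm1$ and has $F''(\pm1)>0$, and put $f=F'$. We consider the Allen-Cahn equation
\begin{equation}
\Delta u=f(u)
\label{ACE}
\end{equation}
on the hyperbolic space $\HH^n$, $n\geq2$.

The simplest phase transitions for \eqref{ACE} were found by Birindelli and
Mazzeo \cite{BM}. They have the form $U(t)$, where $t$ is the signed distance from
a totally geodesic hyperplane and the profile $U$ increases from $-1$ to $1$.
For even potentials, Pisante and Ponsiglione \cite{PP} used these as barriers to
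obtain solutions with the values $\pm1$ on any two disjoint open subsets of the
sphere at infinity. Their barriers confine the nodal set to a convex hull, which
for several hyperplanes includes the space between them. Mazzeo and Saez
\cite{MS} located the individual layers: if the hyperplanes are far enough apart,
there is a strictly stable solution whose nodal set is a small perturbation of
their union. No balancing condition is needed, unlike in the construction of
del Pino, Kowalczyk, Pacard and Wei \cite{PKPW} in $\RR^2$.

The purpose of this note is to give a simpler proof of the theorem of \cite{MS}.
To state it, let $H_1,\ldots,H_N$, $N\geq2$, be totally geodesic hyperplanes, and
let $D>0$ be the least distance between two of them. Attach signs to the
components of $\HH^n\setminus\bigcup H_j$ so that the sign changes across each
$H_j$; the parity of the number of hyperplanes separating a component from a
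fixed one gives such a labelling. This divides
$S^{n-1}\setminus\bigcup\del H_j$ into two open sets $\Omega^\pm$. Let $\tau$ be
the distance to $\bigcup H_j$, taken with these signs, and let $t_j$ be the
signed distance to $H_j$, oriented so that
\begin{equation}
\tau=t_j\quad\mbox{on the tube }\{|t_j|<D/2\}.
\label{tube}
\end{equation}
Write $z_j$ for the orthogonal projection onto $H_j$, $o_{jk}$ for the point of
$H_j$ nearest to $H_k$, and $r_{jk}=\dist(z_j,o_{jk})$. Fix a profile $U$ as in
\S2, let $t_*$ be its zero, and set
\[
\gamma=\min\{f'(-1),f'(1)\},\qquad
\beta=\frac{n-1}{2}+\sqrt{\frac{(n-1)^2}{4}+\gamma}\,.
\]
When $F$ is even we take $U$ odd, so that $t_*=0$. In \cite{MS} the profile is
always taken to vanish at $0$. We keep $t_*$ because the equation for $U$ is not
translation invariant, so this normalization is not at our disposal for
general $F$.

\begin{theorem}\label{main}
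There are positive constants $D_0,\eta,c,C_0,C_1,\ldots$, depending only on $n$,
$F$ and $U$, such that if $D\geq D_0$, then \eqref{ACE} has exactly one solution
with $|u-U(\tau)|\leq\eta$. It has the following properties.
\begin{itemize}
\item[(a)] $|u-U(\tau)|\leq C_0e^{-\beta D/2}$ on $\HH^n$.
\item[(b)] Its nodal set is the union of $N$ normal graphs
$\{t_j=t_*+\zeta_j(z_j)\}$, with
$\|\zeta_j\|_{\calC^m(H_j)}\leq C_me^{-\beta D/2}$ for all $m\geq0$.
\item[(c)] Let $0<\mu<\beta$ and $0\leq\delta<n-1$, and allow $D_0$ and $C_m$ to
depend on $\mu$ and $\delta$ too. Then on $\{|t_j|\leq|\tau|+2\}$, for all
$m\geq0$,
\[
|\nabla^m(u-U(t_j))|\leq C_mN\,e^{-(\beta-\mu)D/2}\,e^{-\mu|t_j|}
\sum_{k\neq j}\sech^\delta r_{jk}.
\]
In particular, $u$ has asymptotic boundary values $\pm1$ on $\Omega^\pm$, and each
$\zeta_j$ tends to zero at infinity.
\item[(d)] $\int(|\nabla\phi|^2+f'(u)\phi^2)\geq c\int\phi^2$ for all
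$\phi\in\calC_0^\infty(\HH^n)$.
\end{itemize}
\end{theorem}

Part (c) is a pointwise form of the weighted H\"older estimate in \cite{MS}, where
$\delta<(n-2)/2$ if $n\geq3$ and $\delta=0$ if $n=2$. We compare the two in \S3.

The proof in \cite{MS} studies the $L^2$ spectrum of the single layer
linearization and inverts this operator on weighted H\"older spaces. It then
patches the inverses into a parametrix, corrects the parametrix by a Neumann
series, and applies the contraction principle. Stability requires a further
patching argument. We use none of these steps. Instead we flatten $\tau$ to a
smooth function $\sigma$ which becomes constant just before the tubes
\eqref{tube} end, and put
\[
u_0=U(\sigma),\qquad \psi=U'(\sigma)+\kappa,
\]
with $\kappa>0$ small and fixed. Then $\psi$ is a strict supersolution of the
linearized equation on all of $\HH^n$, and so $u_0\pm Ce^{-\beta D/2}\psi$ are
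barriers for \eqref{ACE} itself. This gives (a) and (b), and the same inequality
for $\psi$ gives uniqueness and (d). Two further comparisons give (c).

The ingredients have a history. The identity for $U'$ in \S2, and the device of
adding a small constant to $U'$, are taken from the single layer linear estimate
in \cite{MS}. Barriers made by shifting a front and adding a constant go back to
Fife and McLeod \cite{FM}, and truncated distance functions are standard in the
study of sharp interface limits \cite{Ch,ESS}. Barriers near a strictly stable
minimal hypersurface are used by Guaraco, Marques and Neves \cite{GMN}. What we
add is the observation that the supersolution of \cite{MS}, being almost constant
far from the layer, extends across the whole configuration and can be applied
directly to the nonlinear equation. Apart from interior Schauder estimates, we
quote only two classical results, Levinson's theorem and the theorem on sub- and
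supersolutions. Both are stated where they are used.

\section{The single layer problem}
Let $H$ be a totally geodesic hyperplane, $t$ the signed distance from it and $z$
the projection onto it. In the coordinates $(t,z)$ the metric is
$dt^2+\cosh^2t\,g_H$, so that
\[
\Delta=\del_t^2+(n-1)\tanh t\,\del_t+\sech^2t\,\Delta_H.
\]
By a profile we mean a solution of
\begin{equation}
U''+(n-1)\tanh t\,U'=f(U),\qquad U(\pm\infty)=\pm1.
\label{ode}
\end{equation}
The next proposition is essentially contained in \cite{BM,PP,MS}. We include a
proof because the existence results in \cite{BM,PP} make additional assumptions
on $F$ between the wells.

\begin{prop}\label{profile}
A profile exists, and may be chosen odd if $F$ is even. Every profile satisfies
$U'>0$ and
\begin{equation}
|U-\sgn t|+|U'|+|U''|+|U'''|\leq Ce^{-\beta|t|}.
\label{decay}
\end{equation}
\end{prop}
\begin{proof}
Minimize $E(V)=\int_\RR(\frac12V'^2+F(V))\cosh^{n-1}t\,dt$ among
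$V\in H^1_{\rm loc}(\RR)$ with $V(\pm\infty)=\pm1$. Since
\[
|V(b)-V(a)|^2\leq2E(V)\int_a^b\cosh^{1-n}t\,dt,
\qquad-\infty\leq a<b\leq\infty,
\]
a minimizing sequence has a subsequence which converges uniformly on
$[-\infty,\infty]$. By lower semicontinuity the limit is a minimizer, so it solves
\eqref{ode}. If $F$ is even, minimize among odd functions instead.

For any profile, $P=\frac12U'^2-F(U)$ satisfies $P'=-(n-1)\tanh t\,U'^2$. Thus $P$
is nonincreasing as $t$ moves away from $0$ in either direction, while
$P\geq-F(U)\to0$ at both ends. Hence $P\geq0$. At a zero of $U'$ we would then have
$U=\pm1$, and $U$ would be constant by ODE uniqueness. So $U'>0$, $|U|<1$ and
$U'\geq\sqrt{2F(U)}$.

As $F''(1)>0$, the last inequality shows that $w=1-U$ decays exponentially as
$t\to\infty$. Therefore the coefficients of the linear equation
\[
w''+(n-1)\tanh t\,w'=\frac{f(U)}{U-1}\,w
\]
converge exponentially to those of $w''+(n-1)w'=f'(1)w$. The characteristic roots
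of the latter are a positive number and a number $-\beta_+\leq-\beta$. Levinson's
theorem \cite[Ch.~3, Theorem~8.1]{CL} states that if a constant matrix $A$ has
distinct real eigenvalues $\lambda_i$ with eigenvectors $v_i$, and $R$ is
integrable on $[0,\infty)$, then $y'=(A+R(t))y$ has a basis of solutions
$e^{\lambda_it}(v_i+o(1))$. Since $0<w\to0$, it follows that $w$ and $w'$ have exact
order $e^{-\beta_+t}$. The other end is treated in the same way, and the bounds
for $U''$ and $U'''$ follow from \eqref{ode}.
\end{proof}

We next find supersolutions for $L_0=\Delta-f'(U(t))$. If $r$ is the distance from
a point in $\HH^d$, $d\geq1$, then $\cosh r$ is smooth and
$\Delta\cosh r=d\cosh r$, whence
\begin{equation}
\Delta\cosh^pr=\big(pd+p(p-1)\tanh^2r\big)\cosh^pr,\qquad p\in\RR.
\label{cosh}
\end{equation}
Also, by the definition of $\beta$,
\begin{equation}
\mu^2-(n-1)\mu<\gamma\quad\mbox{for }0\leq\mu<\beta.
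\label{mu}
\end{equation}
Only the case $\mu=\delta=0$ of the following proposition is needed outside the
proof of (c).

\begin{prop}\label{super}
Let $0\leq\mu<\beta$ and $0\leq\delta<n-1$, and let $r$ be the distance from $z$ to a
fixed point of $H$. There are $\kappa,c>0$ such that
\[
h=(U'(t)+\kappa\sech^\mu t)\sech^\delta r
\]
satisfies $L_0h\leq-ch$ on $\HH^n$. This function lies between two positive
multiples of $e^{-\mu|t|}\sech^\delta r$.
\end{prop}
\begin{proof}
By \eqref{cosh},
$\Delta_H\sech^\delta r\leq\delta(\delta+2-n)\sech^\delta r\leq\delta\sech^\delta r$.
So, writing $g=\sech^\mu t$ and
\[
M=\del_t^2+(n-1)\tanh t\,\del_t+\delta\sech^2t-f'(U),
\]
it suffices to show that $M(U'+\kappa g)\leq-c(U'+\kappa g)$. The derivative of
\eqref{ode} reads
\[
MU'=-(n-1-\delta)\sech^2t\,U'<0.
\]
As $t\to\pm\infty$, $Mg/g$ tends to $\mu^2-(n-1)\mu-f'(\pm1)$, which is negative by
\eqref{mu}. Hence $Mg\leq-c_1g$ outside a compact interval, for some $c_1>0$. Choose
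$\kappa$ so small that $M(U'+\kappa g)<0$ on this interval. Then
$M(U'+\kappa g)\leq-c_2g$ on $\RR$ for some $c_2>0$. Both assertions follow, since
$0<U'\leq Cg$ by \eqref{decay}.
\end{proof}

\section{Multiple layer configurations}
We now prove Theorem~\ref{main}. Throughout, $D$ is large and
\[
T=\tfrac12D-2,\qquad\e=e^{-\beta T}.
\]
The letters $c$ and $C$ denote positive constants. These, and all lower bounds
imposed on $D$, are independent of $N$ and of the configuration.

\subsubsection*{Approximate solutions}
Fix a smooth $\chi:\RR\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on
$[1,\infty)$, and define
\[
\sigma=\int_0^\tau\chi(|s|-T)\,ds.
\]
Then $\sigma=\tau$ where $|\tau|\leq T$; elsewhere $\sigma$ has the sign of $\tau$ and
$|\sigma|\geq T$. It is locally constant where $|\tau|>T+1$, and is a smooth
function of $t_j$ on the tube \eqref{tube}. Since $T+1<D/2$ and
$|\Delta t_j|\leq n-1$, we see that $\sigma$ is smooth on $\HH^n$ and
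$|\nabla\sigma|+|\Delta\sigma|\leq C$. Take $\kappa$ from Proposition~\ref{super}
with $\mu=\delta=0$, and set
\[
u_0=U(\sigma),\qquad\psi=U'(\sigma)+\kappa.
\]
By \eqref{decay}, $|u_0-U(\tau)|\leq C\e$, $\kappa\leq\psi\leq C$ and
$|\nabla\psi|\leq C$.

\begin{prop}\label{keyprop}
There is a constant $\eta\in(0,\frac12)$ such that, for all large $D$, we have
$|\Delta u_0-f(u_0)|\leq C\e$ and
\begin{equation}
\Delta\psi(x)-f'(s)\psi(x)\leq-c\qquad\mbox{whenever }|s-u_0(x)|\leq2\eta.
\label{key}
\end{equation}
\end{prop}
\begin{proof}
Where $|\tau|<T$, $\sigma$ agrees locally with some $t_j$. There $u_0$ solves
\eqref{ACE}, and $\Delta\psi-f'(u_0)\psi\leq-c\kappa$ by Proposition~\ref{super}.
Where $|\tau|\geq T$, the functions $u_0-\sgn\tau$, $\Delta u_0$, $\psi-\kappa$ and
$\Delta\psi$ are all $\calO(\e)$, by \eqref{decay} and the chain rule. There
$|\Delta u_0-f(u_0)|\leq C\e$ and
$\Delta\psi-f'(u_0)\psi\leq-\gamma\kappa+C\e$. This proves the first claim, and
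\eqref{key} for $s=u_0(x)$. Since $\psi\leq C$ and $f'$ is Lipschitz on $[-2,2]$,
\eqref{key} follows for a small fixed $\eta$ after halving $c$.
\end{proof}

\subsubsection*{The barrier argument}
Let $A=C/c$, with the constants of Proposition~\ref{keyprop}, and put
$u_\pm=u_0\pm A\e\psi$. For large $D$ we have $A\e\psi\leq2\eta$. By the mean value
theorem, at each point there is an $s$ between $u_0$ and $u_\pm$ such that
\[
\pm\big(\Delta u_\pm-f(u_\pm)\big)
=\pm\big(\Delta u_0-f(u_0)\big)+A\e\big(\Delta\psi-f'(s)\psi\big)
\leq C\e-cA\e=0.
\]
The theorem on sub- and supersolutions \cite{Sa} states that if $u_-\leq u_+$ are
smooth on a closed ball, with $\Delta u_-\geq f(u_-)$ and $\Delta u_+\leq f(u_+)$,
then \eqref{ACE} has a solution on the ball which lies between them. Apply this
on balls exhausting $\HH^n$. By interior estimates, a subsequence of these
solutions converges to an entire solution $u$ with $u_-\leq u\leq u_+$. This proves
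existence and (a).

\subsubsection*{The nodal set}
Any two entire solutions $u_1,u_2$ with values in $[-2,2]$ have uniformly bounded
derivatives of each order. Their difference $w=u_1-u_2$ satisfies
\begin{equation}
\Delta w=qw,\qquad q=\int_0^1f'(u_2+sw)\,ds,
\label{diff}
\end{equation}
so Schauder estimates give
\begin{equation}
|\nabla^mw(x)|\leq C_m\sup_{B_1(x)}|w|.
\label{schauder}
\end{equation}

By (a), $u$ has the sign of $\tau-t_*$ wherever $|\tau-t_*|\geq1$. The rest of
$\HH^n$ consists of the $N$ slabs $\{|t_j-t_*|<1\}$. On the $j$th slab,
\eqref{tube}, (a) and \eqref{schauder} show that $u-U(t_j)$ and its derivatives of
each order are $\calO(\e)$. In particular $\del_{t_j}u\geq c$ there, so each geodesic
normal to $H_j$ carries exactly one zero of $u$ in the slab, at a height
$t_*+\zeta_j$ with
\begin{equation}
|\zeta_j|\leq C|U(t_*+\zeta_j)|=C|u-U(t_j)|\leq C\e.
\label{zeta}
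\end{equation}
The implicit function theorem shows that $\zeta_j$ is smooth, and differentiating
$u(t_*+\zeta_j(z),z)=0$ shows that its derivatives are $\calO(\e)$. This proves (b).

\subsubsection*{Uniqueness}
The function $\psi$ also provides a maximum principle on unbounded sets, by the
usual Phragm\'en-Lindel\"of argument (compare \cite[Ch.~2]{PW}).

\begin{prop}\label{comp}
Let $u_1,u_2$ be entire solutions which lie within $2\eta$ of $u_0$ on an open set
$G$, and let $q$ be as in \eqref{diff}. Suppose that
$b\in\calC^2(G)\cap\calC^0(\overline G)$ is nonnegative, $\Delta b\leq qb$ in $G$,
and $|u_1-u_2|\leq b$ on $\del G\subset\HH^n$. Then $|u_1-u_2|\leq b$ in $G$.
\end{prop}
\begin{proof}
Averaging \eqref{key} gives $(\Delta-q)\psi\leq-c$ in $G$. Let $r$ be the distance
from a point of $\HH^n$ and put $\Psi=\psi\cosh^pr$, where $0<p<1$. By
\eqref{cosh}, if $p$ is small,
\[
(\Delta-q)\Psi\leq(-c+2p|\nabla\psi|+np\psi)\cosh^pr<0\quad\mbox{in }G.
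\]
Suppose that $v=\pm(u_1-u_2)-b$ is positive somewhere in $G$. Since $v$ is bounded
above, $v\leq0$ on $\del G$ and $\Psi\to\infty$ at infinity, $v/\Psi$ attains a
maximum $a>0$ at a point of $G$. There $v-a\Psi$ has maximum value zero, so
$(\Delta-q)(v-a\Psi)\leq0$. This is impossible, because $(\Delta-q)v\geq0$ and
$(\Delta-q)\Psi<0$.
\end{proof}

For large $D$, a solution within $\eta$ of $U(\tau)$ is within $2\eta$ of $u_0$. So
the choice $G=\HH^n$, $b=0$ proves the uniqueness in Theorem~\ref{main}.

\subsubsection*{Weighted estimates}
For (c) we need one geometric fact.

\begin{prop}\label{geom}
At a point $x$ where $|t_j|\leq|\tau|+4$, the functions $t_j$ and $\tau$ have the
same sign. If they are not equal at $x$, then $|t_j|>|\tau|\geq T$ and
$\cosh r_{jk}\leq2$ for some $k\neq j$.
\end{prop}
\begin{proof}
The perpendicular from $x$ to $H_j$ meets no other hyperplane, since otherwise
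$|t_j|\geq|\tau|+D$. With \eqref{tube}, this shows that the signs agree. If
$t_j\neq\tau$, then $|\tau|=|t_k|<|t_j|$ for some $k\neq j$, and
$D\leq|t_j|+|t_k|\leq2|\tau|+4$, that is, $|\tau|\geq T$.

In the hyperboloid model, $\sinh t_i=\langle x,e_i\rangle$, where $e_i$ is a unit
normal to $H_i$. With $\ell=\dist(H_j,H_k)$ we have
\[
x=(\cosh t_j)\,z_j+(\sinh t_j)\,e_j,\qquad
e_k=\pm(\sinh\ell)\,o_{jk}\pm(\cosh\ell)\,e_j,
\]
the latter because $e_k$ is tangent to the common perpendicular where it meets
$H_k$. Therefore
\[
\sinh|t_j|\geq|\langle x,e_k\rangle|
\geq\cosh t_j\sinh\ell\cosh r_{jk}-\sinh|t_j|\cosh\ell,
\]
and so $\cosh r_{jk}\leq(1+\cosh\ell)/\sinh\ell\leq2$.
\end{proof}

Fix $\mu$ and $\delta$ as in (c), and put $\e'=e^{-(\beta-\mu)T}$. We first compare
$u$ with the constant solution $\pm1$ on $G=\{\pm\tau>T\}$. By (a),
$|u\mp1|\leq C\e$ on $\overline G$, so $q\geq\gamma-C\e$ there. Since every
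$|t_k|>T$ in $G$, \eqref{mu} gives, for large $D$,
\[
\Delta e^{-\mu|t_k|}=\big(\mu^2-(n-1)\mu\tanh|t_k|\big)e^{-\mu|t_k|}
\leq qe^{-\mu|t_k|}\quad\mbox{in }G.
\]
At each point of $\del G$ some $|t_k|$ equals $T$. Hence Proposition~\ref{comp}
applies with $b=C\e\sum_ke^{-\mu(|t_k|-T)}$, and yields
\begin{equation}
|u-\sgn\tau|\leq CN\e'e^{-\mu|\tau|}\qquad\mbox{where }|\tau|\geq T.
\label{far}
\end{equation}
As $\tau\to\pm\infty$ at each point of $\Omega^\pm$, this gives the asymptotic
boundary values of $u$.

Next we compare $u$ with $U(t_j)$ on $G_j=\{|t_j|<|\tau|+4\}$. By (a), \eqref{decay}
and Proposition~\ref{geom}, $|u-U(t_j)|\leq C\e$ on $G_j$, so
$q\geq f'(U(t_j))-C\e$ there. Let $h_j$ be the sum over $k\neq j$ of the functions
$h$ of Proposition~\ref{super} with $t=t_j$ and $r=r_{jk}$. Then
\[
(\Delta-q)h_j\leq(-c+C\e)h_j\leq0\quad\mbox{in }G_j.
\]
On $\del G_j$ we have $|t_j|=|\tau|+4$, so Proposition~\ref{geom} gives
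$|\tau|\geq T$ and $h_j\geq ce^{-\mu|t_j|}$. Thus, by \eqref{far} and \eqref{decay},
\[
|u-U(t_j)|\leq CN\e'e^{-\mu|\tau|}+Ce^{-\beta|t_j|}\leq CN\e'h_j
\quad\mbox{on }\del G_j.
\]
By Proposition~\ref{comp}, $|u-U(t_j)|\leq CN\e'h_j$ throughout $G_j$. The open unit
ball about any point of $\{|t_j|\leq|\tau|+2\}$ lies in $G_j$, and $t_j$ and $r_{jk}$
are $1$-Lipschitz, so \eqref{schauder} gives the estimate in (c). Taking
$\delta>0$ and using \eqref{zeta}, we see that $\zeta_j\to0$ at infinity. This
proves (c).

Let us relate this to the formulation in \cite{MS}. The approximate solution
there is $u_\calH=\sum\chi_jU(t_j)$, for a partition of unity with $\chi_j$
supported within distance $1$ of $\{|t_j|=|\tau|\}$, hence in
$\{|t_j|\leq|\tau|+2\}$. The correction is sought in
$\sech(\mu\tau)\rho^\delta\calC^{2,\alpha}(\HH^n)$, where on this set $\rho$ is
comparable to $\sech\dist(z_j,o)$ for a base point $o\in H_j$. Any nonempty finite
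set of base points defines the same space. With the $o_{jk}$ as base points, (c)
says that $u-u_\calH=\sum\chi_j(u-U(t_j))$ has norm
$\calO(e^{-(\beta-\mu)D/2})$ in this space, for fixed $N$. By uniqueness, $u$ is
the solution of \cite{MS}.

The rate $e^{-\beta D/2}$ displayed in \cite{MS} is the one in (a) and (b). The
extra factor $e^{\mu D/2}$ in (c) comes from the weight and cannot be removed.
Indeed, if $N=2$, uniqueness makes $u$ invariant under the reflection exchanging
$H_1$ and $H_2$. At the midpoint of their common perpendicular we then have
$\del_{t_1}(u-U(t_1))=-U'(\pm D/2)$, and this has exact order $e^{-\beta D/2}$ for
at least one of the two labellings.

\subsubsection*{Stability of solutions}
It remains to prove (d), for which we use the classical argument of Barta
\cite{Ba}. For $\phi\in\calC_0^\infty(\HH^n)$, integration by parts and \eqref{key}
with $s=u(x)$ give
\[
\int\big(|\nabla\phi|^2+f'(u)\phi^2\big)
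=\int\psi^2\Big|\nabla\frac{\phi}{\psi}\Big|^2
+\int\frac{f'(u)\psi-\Delta\psi}{\psi}\,\phi^2
\geq\frac{c}{\sup\psi}\int\phi^2.
\]
This completes the proof of Theorem~\ref{main}. \qed

\medskip

The finiteness of $N$ was used only in (c). Existence, uniqueness, (a), (b) and
(d) therefore hold, with the same proofs and constants, for infinite families of
hyperplanes at mutual distances at least $D\geq D_0$.

\begin{thebibliography}{99}

\bibitem{Ba} J.~Barta, \emph{Sur la vibration fondamentale d'une membrane},
C. R. Acad. Sci. Paris \textbf{204} (1937), 472--473.

\bibitem{BM} I.~Birindelli and R.~Mazzeo, \emph{Symmetry for solutions of
two-phase semilinear elliptic equations on hyperbolic space}, Indiana Univ.
Math. J. \textbf{58} (2009), 2347--2368.

\bibitem{Ch} X.~Chen, \emph{Generation and propagation of interfaces for
reaction-diffusion equations}, J. Differential Equations \textbf{96} (1992),
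116--141.

\bibitem{CL} E.~A.~Coddington and N.~Levinson, \emph{Theory of Ordinary
Differential Equations}, McGraw-Hill, 1955.

\bibitem{PKPW} M.~del Pino, M.~Kowalczyk, F.~Pacard and J.~Wei,
\emph{Multiple-end solutions to the Allen-Cahn equation in $\RR^2$}, J. Funct.
Anal. \textbf{258} (2010), 458--503.

\bibitem{ESS} L.~C.~Evans, H.~M.~Soner and P.~E.~Souganidis, \emph{Phase
transitions and generalized motion by mean curvature}, Comm. Pure Appl. Math.
\textbf{45} (1992), 1097--1123.

\bibitem{FM} P.~C.~Fife and J.~B.~McLeod, \emph{The approach of solutions of
nonlinear diffusion equations to travelling front solutions}, Arch. Rational
Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{GMN} M.~A.~M.~Guaraco, F.~C.~Marques and A.~Neves, \emph{Multiplicity
one and strictly stable Allen-Cahn minimal hypersurfaces}, arXiv:1912.08997.

\bibitem{MS} R.~Mazzeo and M.~Saez, \emph{Multiple-layer solutions to the
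Allen-Cahn equation on hyperbolic space}, Proc. Amer. Math. Soc. \textbf{142}
(2014), 2859--2869. Our comparisons refer to the version arXiv:1201.6170.

\bibitem{PP} A.~Pisante and M.~Ponsiglione, \emph{Phase transitions and minimal
hypersurfaces in hyperbolic space}, Comm. Partial Differential Equations
\textbf{36} (2011), 819--849.

\bibitem{PW} M.~H.~Protter and H.~F.~Weinberger, \emph{Maximum Principles in
Differential Equations}, Prentice-Hall, 1967.

\bibitem{Sa} D.~H.~Sattinger, \emph{Monotone methods in nonlinear elliptic and
parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{21} (1972),
979--1000.

\end{thebibliography}
\end{document}
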